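\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{Exact packings of rainbow Hamilton cycles in the random graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\wvhp}{\textbf{wvhp}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Po}{\mathrm{Po}}

\begin{document}
\maketitle

\begin{abstract}
Frieze and Loh proved that a random graph of average degree $(1+o(1))\log n$, randomly edge-colored with $(1+o(1))n$ colors, typically has a rainbow Hamilton cycle. We determine the exact number of edge-disjoint rainbow Hamilton cycles.

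To contain $k$ such cycles, a graph needs minimum degree at least $2k$, and it needs $kn$ edges among which no color occurs more than $k$ times. We show that with high probability these two conditions are sufficient, simultaneously for all $k$ and all steps of the randomly colored graph process. With exactly $n$ colors this holds from the empty graph to the complete graph. With an arbitrary number of colors it holds until the edge density reaches $1-\e$.
\end{abstract}

\section{Introduction}

Hamilton cycles in random graphs are governed by the minimum degree $\delta$. Bollob\'as \cite{Bol} and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} showed that \whp\footnote{That is, with probability tending to $1$ as $n\to\infty$. We write \wvhp\ for probability $1-n^{-\omega(1)}$.} the random graph process becomes Hamiltonian when $\delta$ reaches two. Bollob\'as and Frieze \cite{BF} extended this to any fixed number of edge-disjoint cycles. By work of Knox, K\"uhn and Osthus \cite{KKO}, Krivelevich and Samotij \cite{KS}, and K\"uhn and Osthus \cite{KO}, for every $p$ the graph $G_{n,p}$ has $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles \whp.

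We study the same problem for \emph{rainbow} cycles, whose edges must all have different colors. Let $G_{n,p,\kappa}$ be $G_{n,p}$ with its edges colored independently and uniformly from $[\kappa]$. Cooper and Frieze \cite{CF} found a rainbow Hamilton cycle when $p$ and $\kappa$ are large constant multiples of $\frac{\log n}{n}$ and $n$. Frieze and Loh sharpened this as follows.

\begin{theorem*}
(See \cite{FL}, Theorem 1.1.) The graph $G_{n,p,\kappa}$ has a rainbow Hamilton cycle \whp\ if either (a) $\kappa=n$ is even and $p>\frac{K\log n}{n}$ for a large constant $K$, or (b) $p=\frac{(1+\e)\log n}{n}$ and $\kappa=(1+\theta)n$ with $\e,\theta>100/\sqrt{\log\log n}$.
\end{theorem*}

Bal and Frieze \cite{BaF} and Ferber \cite{Fer} returned to part (a), and the latter removed the parity condition. Ferber and Krivelevich \cite{FK} lowered $p$ in part (b) to the Hamiltonicity threshold, for fixed $\theta>0$. Ferber, Kronenberg, Mousset and Shikhelman \cite{FKMS} packed $\Omega(np)$ rainbow Hamilton cycles when $p\gg\frac{\log n}{n}$ and $\kappa$ is a large multiple of $n$.

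For a colored graph $G$ on $n$ vertices, let $e_c$ be the number of edges of color $c$. A family of $k$ rainbow cycles uses each color at most $k$ times. Hence $k$ edge-disjoint rainbow Hamilton cycles can exist only if
\begin{equation}\label{eq:nec}
\delta(G)\ge 2k\qquad\text{and}\qquad \sum_c\min\{e_c,k\}\ge kn .
\end{equation}
Let $\rho(G)$ be the largest integer $k\geq 0$ satisfying \eqref{eq:nec}. Add the edges of $K_n$ in a uniformly random order, color them independently and uniformly from $[\kappa]$, and let $G_m$ consist of the first $m$ edges.

\begin{theorem}\label{thm:main}
Fix $0<\e<1/2$ and let $\kappa=\kappa(n)\ge n$. Then \whp\ the maximum number of edge-disjoint rainbow Hamilton cycles in $G_m$ is exactly $\rho(G_m)$
\begin{description}
\item[(a)] for all $0\le m\le\binom n2$ simultaneously, if $\kappa\le n+n^{1/2-\e}$;
\item[(b)] for all $0\le m\le(1-\e)\binom n2$ simultaneously, with no restriction on $\kappa$.
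\end{description}
\end{theorem}

The same formula therefore holds \whp\ in $G_{n,p,n}$ for every $p$, and in $G_{n,p,\kappa}$ for every $\kappa$ when $p$ is bounded away from $1$. The case $k=1$ says that a rainbow Hamilton cycle appears once there are $n$ colors and the minimum degree is two. This is the hitting time statement proposed in \cite[Question 5.1]{FL}, and it contains both parts of the theorem quoted above. For very large $\kappa$ all edges have different colors, and (b) becomes the uncolored packing theorem at all steps up to density $1-\e$. We do not settle the last $\e\binom n2$ steps when $\kappa>n+n^{1/2-\e}$; see Section \ref{sec:conclusion}.

Several ideas are borrowed. We cover the troublesome vertices and colors first, as Frieze and Loh \cite{FL} do for vertices, and we pass unused edges from one phase to the next, as in \cite{KKO}. Section \ref{sec:triples} follows the counting approach of Johansson, Kahn and Vu \cite{JKV} and Kahn \cite{Kahn}. In particular, it looks at a random deletion both forwards and backwards, a device which Le\'on and Liu \cite{LL}, adapting Kahn's method, use for the hitting time of loose Hamilton cycles. Our version has an exponentially small failure probability even when the average degree is far below $\log n$. This lets us complete many cycles from a reserve of average degree only a small multiple of $\log n$.

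Section \ref{sec:triples} contains the counting lemmas. Section \ref{sec:overview} describes the construction and deduces Theorem \ref{thm:main} from a sequence of lemmas, which are proved in Section \ref{sec:proofs}. Throughout, $L=\log n$ is the natural logarithm, $n$ is large, and implied constants may depend on $\e$. We use the Local Lemma and the usual concentration inequalities freely (see \cite{AS,JLR}).

\section{Colored arcs and matchings of triples}\label{sec:triples}

Give each vertex $v$ a \emph{tail} $v^+$ and a \emph{head} $v^-$, and call tails, heads and colors \emph{elements}. An arc from $u$ to $v$ of color $c$ is the triple $(u^+,v^-,c)$. A \emph{matching}, that is, a set of disjoint triples, is then a rainbow union of directed paths and cycles. We call it a \emph{forest} if it has no cycle, where loops count as cycles.

A \emph{palette} for a forest is a set of $n$ colors which includes all the colors it uses. Its \emph{holes} are the tails, heads and palette colors that it does not cover. A forest with $n-N$ arcs has $N$ paths, counting isolated vertices, and $N$ holes of each kind. The $N^3$ triples formed by these holes are its \emph{cube}, and $N$ is the \emph{side} of the cube.

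Fix a forest $F$ with cube $X$ of side $N$. Let $D\le\log N$ be an integer tending to infinity, and let $H$ be a sequence of $DN$ independent uniform triples of $X$. Put
\[
\theta=D^{-1/4},\qquad \Psi=(D/e^2)^N .
\]
Call $H$ \emph{typical} if its triples are distinct, no three of them have the same tail and head, and every subcube of side $xN\ge\theta N$ contains $(1\pm D^{-1/10})x^3DN$ of them. By Chernoff's bound and a union bound over at most $8^N$ subcubes, $H$ is typical with probability at least $1-N^{-1/2}$.

\begin{lemma}\label{lem:flat}
Fix $0<\xi<1$, and let $H$ be typical.
\begin{description}
\item[(i)] There are at least $\Psi\exp(-O(ND^{-1/10}))$ matchings $M\subset H$ of size $\lfloor(1-\theta)N\rfloor$ for which $F\cup M$ is a forest.
\item[(ii)] Let $\cM$ be any family of at least $\Psi\exp(-ND^{-1/100})$ matchings in $H$. Then all but at most $\xi DN$ triples of $H$ lie in at least $|\cM|/D^2$ members of $\cM$.
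\end{description}
\end{lemma}

\begin{proof}
Let $a_i=DN\max\{1-i/N,\theta\}^3$, so that $a_i\ge D^{1/4}N$. For $\lfloor(1-\theta)N\rfloor\le q\le N$, Stirling's formula gives
\[
\frac1{q!}\prod_{i<q}a_i=\Psi\exp(O(\theta N\log D)).
\]
A matching of size $i\le(1-\theta)N$ has $(1\pm D^{-1/10})a_i$ extensions by a triple of $H$, and at most $2N$ of them close a cycle. This proves (i).

For (ii), suppose that the set $B$ of triples lying in fewer than $|\cM|/D^2$ members has size more than $\xi DN$. Give weight $1/2$ to triples of $B$ and weight $1$ to the others, and weight a matching by the product. The average of $|M\cap B|$ over $\cM$ is at most $N/D$. By convexity, $\cM$ has total weight at least $\Psi e^{-o(N)}$.

Now build matchings one triple at a time. After $i$ steps the available triples have total weight at most $(1+o(1))a_i$. If $i\le\xi N/8$, then at most $\xi DN/2$ triples are unavailable, and the bound improves to $(1-\xi/5)a_i$. The resulting bound on the weight of the matchings of size $q$ increases with $q$, because $a_i\ge D^{1/4}N$. So all matchings together weigh at most $\Psi e^{o(N)}(1-\xi/5)^{\xi N/8}$, a contradiction.
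\end{proof}

The next lemma says that new random triples can be inserted into many matchings, just as the triples of $H$ can. Let $\cW$ be any family of matchings in $X$, fixed before $H$ is sampled. Fix $\Phi\ge\Psi\exp(-ND^{-1/50})$ and positive integers $q,\ell$ with $q\mid\ell$ and $\ell\le2ND^{-1/10}$.

Say that a matching $Z'$ of at most $q$ triples \emph{fits} a set $H'$ of triples if at least $\Phi D^{-3\ell}$ members of $\cW$ contain $Z'$ and lie in $H'\cup Z'$. For $Z\in X^q$, let $f_{H'}(Z)$ be the minimum, over all $Z'$ that fit $H'$, of the number of positions of $Z$ whose triple is not in $Z'$. Put $f_{H'}(Z)=q$ if nothing fits. Changing one position of $Z$ changes $f_{H'}(Z)$ by at most one, and enlarging $H'$ cannot increase it.

\begin{lemma}\label{lem:key}
Fix $0<\xi<1$. With probability at least $1-2e^{-\xi^2\ell/10}$ the following holds. If $H$ is typical and contains at least $\Phi$ members of $\cW$, then $\E_Zf_H(Z)\le\xi q$, where $Z$ is uniform in $X^q$.
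\end{lemma}

\begin{proof}
Split the last $\ell$ positions of $H$ into consecutive blocks $Z_1,\ldots,Z_{\ell/q}$ of length $q$. For a set $I$ of these positions, let $H(b,I)$ consist of the triples that precede $Z_b$ or occupy a position of $I$.

First condition on the set of triples of $H$, assuming that it is typical and contains at least $\Phi$ members of $\cW$. The order is uniformly random. We claim that with probability at least $1/2$ some $I$ satisfies
\begin{equation}\label{eq:train}
|I|\le16\ell/D,\qquad \sum_bf_{H(b,I)}(Z_b)\le\xi\ell/4 .
\end{equation}

Reveal the last $\ell$ positions backwards, maintaining a family $\cM$ which starts as the members of $\cW$ inside $H$. If the revealed triple is in more than half of $\cM$, put its position in $I$. Otherwise discard the members containing it. Always $|\cM|\ge2^{-\ell}\Phi$. At most $2N$ triples are in more than half of $\cM$, so each position enters $I$ with conditional probability at most $4/D$.

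On reaching a block $Z_b$, also make a copy $\cM'$ of $\cM$. \emph{Accept} a triple of the block if it lies in at least a $D^{-2}$ fraction of $\cM'$, and then restrict $\cM'$ to the members containing it. Otherwise \emph{reject} it and restrict to the members avoiding it. Always $|\cM'|\ge\Phi D^{-3\ell}$, so the accepted triples of the block fit $H(b,I)$. By Lemma \ref{lem:flat}(ii) with $\xi/32$, each triple is rejected with conditional probability at most $\xi/16$. Markov's inequality now gives the claim.

Next return to the unconditioned sequence, and fix one of the $e^{o(\ell)}$ sets $I$ of size at most $16\ell/D$. Reveal the first $DN-\ell$ positions and those in $I$, and then the rest forwards. Just before block $b$ we know $H(b,I)$. At that moment the conditional expectation of $f_{H(b,I)}(Z_b)$ is at least $\E_Zf_{H(b,I)}(Z)$ minus the number of positions of $I$ in the block. If $\E_Zf_H(Z)>\xi q$, these conditional expectations sum to at least $\xi\ell-|I|$, because $H(b,I)\subset H$. Then \eqref{eq:train} requires a martingale with at most $\ell$ increments, each bounded by one, to fall by $\xi\ell/2$. By Azuma's inequality this has probability at most $e^{-\xi^2\ell/8}$. Sum over $I$ and compare with the claim.
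\end{proof}

\section{Proof of Theorem \ref{thm:main}: high level description}\label{sec:overview}

\subsection{Underlying model}

Give the pairs of vertices independent arrival times, uniform in $[0,\frac{n-1}2]$, and let $G(t)$ be the colored graph present at time $t$. Fix $k\ge1$, with $k\le n/2$ in part (a) and $k\le(1-\e)n/2$ in part (b). Let $\tau$ be the first time at which \eqref{eq:nec} holds, or $\infty$ if it never does.

We say that the case is \emph{sparse} if $k\le L^{10^{13}}$, and \emph{dense} otherwise. An event is \emph{negligible} if its probability is $L^{-\omega(1)}$ in the sparse case or $O(n^{-3})$ in the dense case, uniformly in $k$ and $\kappa$. We will show that, outside $O(L)$ negligible events, either $\tau=\infty$ or $G(\tau)$ has $k$ edge-disjoint rainbow Hamilton cycles. A union bound over $k$ then gives the theorem.

\emph{Every lemma in this section is asserted outside a negligible event.} When a required property fails we abandon the construction; we do not condition on properties of unexposed edges.

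If $\kappa\ge4n$, merge the colors in groups of $\lfloor\kappa/2n\rfloor$, with at most one smaller group, which becomes the \emph{short} color. This only makes it harder to be rainbow. We keep the old $\tau$, but now write $\kappa\le4n$ for the new number of colors. Every color but the short one has the same probability $\nu/n$, where $\frac14\le\nu\le1$. Without merging $\nu=n/\kappa$, and after merging $\nu\le\frac12$ and $\kappa\ge2n$.

Call vertices and colors \emph{items}, so that an edge contains three items. The degree of an item is the number of edges containing it. Put $w_x=2$ for a vertex and $w_x=\nu$ for a color. For a small constant $\eta=\eta(\e)>0$, let
\[
\sigma=\big\lceil\eta(\sqrt{kL}+L)\big\rceil,\qquad\beta=e^{-\sqrt L}.
\]
Time intervals in the lemmas below have integer endpoints.

\begin{lemma}\label{lem:basic}
\begin{description}
\item[(i)] $\tau>k+3\sigma$.
\item[(ii)] In every interval of length $r$, every item $x$ gains $w_xr+O(\sqrt{rL}+L)$ edges. For the short color only the upper bound is claimed.
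\item[(iii)] Two items lie together in at most $L$ edges, and in at most $20$ edges from any interval of length at most $\beta^{-2}$.
\end{description}
\end{lemma}

We may thus assume that $k+3\sigma\le\frac{n-1}2$, since otherwise $\tau=\infty$. Fix an integer constant $C$, large in terms of $\eta$.

\subsection{Partitioning by time}

Choose $\Lambda$ from $\{L^{10^{-12}},L^{10^{-7}}\}$ in the sparse case and from $\{L^{10},L^{10^6}\}$ in the dense case, and put
\[
\Lambda_1=\Lambda^{200},\qquad\zeta=\Lambda^{-20000}.
\]
The two choices give disjoint intervals $(\zeta,1/\Lambda)$. So we can choose $\Lambda$ such that either $1-\nu\le\zeta$, when we say that colors are \emph{scarce}, or $1-\nu\ge1/\Lambda$, when they are \emph{plentiful}. Note that $\zeta\ge\sigma^{-0.01}$ and $\zeta\gg\beta$, and that $\zeta\ge L^{-0.002}$ in the sparse case.

Let $J\geq1$ be least with $2^{J-1}\sigma\ge k/\Lambda_1$. Define
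\[
k_j=2^{J+1-j}\sigma\quad(2\le j\le J+1),\qquad k_1=k-(k_2+\dots+k_J),
\]
and $t_j=\sigma+k_1+\dots+k_{j+1}$ for $0\le j\le J$. The \emph{layer} $R_j$ consists of the edges arriving in $(t_{j-1},t_j]$. All layers lie in $G(\tau)$, since $t_J=k+2\sigma$. Phase $j$ will build $k_j$ cycles, mostly from older edges, and will complete them with $R_j$. If $J\ge2$, as always in the dense case, then
\begin{equation}\label{eq:multi}
\sigma\ge\eta^2L\Lambda_1,\qquad k/\Lambda_1\le k-k_1\le4k/\Lambda_1 .
\end{equation}

In the sparse case we use a finer description. Run independent Poisson processes of \emph{points} on all triples $(u^+,v^-,c)$, including loops, at rates proportional to the probability of $c$. Let a pair arrive with the first point on it, and take the color of that point. After a deterministic change of time this is our process. Up to time $k+C\sigma$, an interval of length $r$ puts on average $(1+o(1))\nu r/n^2$ points on each triple whose color is not short.

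Each point in the second half of $(t_{j-1},t_j]$ is given to one of its three elements at random. It is put in that element's \emph{repair pool} or \emph{proposal pool} for phase $j$, with equal probability.

\subsection{Main steps}

Let $a=k_1$ in the sparse case and $a=k_1-\sigma$ in the dense case. An item $x$ is \emph{exceptional} if one of the following holds:
\begin{itemize}
\item its degree in $G(a)$ differs from $w_xa$ by more than $\sigma L^{-0.01}$;
\item it is the short color;
\item (sparse case) a repair pool of one of its elements has less than half its expected size.
\end{itemize}
Let $S$ be the set of exceptional items. An edge or point containing one is \emph{special}. All other items, their elements, and all other edges and points are \emph{ordinary}.

\begin{lemma}\label{lem:rare}
We have $|S|\le\beta n$. In every interval of length $r$ before time $k+C\sigma$, every item $x$ gains at most $\beta r+L^{0.1}$ edges which contain an exceptional item other than $x$.
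\end{lemma}

We first deal with $S$ in all $k$ cycles at once, and also decide which colors each cycle will leave out.

\begin{lemma}\label{lem:skeleton}
If $\tau<\infty$, then there are edge-disjoint forests $P_1,\ldots,P_k$ of oriented special edges of $G(\tau)$, sets $E_i$ of ordinary colors not used by $P_i$, and a partition $[k]=I_1\cup\dots\cup I_J$ with $|I_j|=k_j$, with the following properties.
\begin{description}
\item[(i)] Every exceptional vertex has degree two in every $P_i$.
\item[(ii)] If colors are plentiful, then $E_i=\emptyset$. If they are scarce, then exactly $n$ colors are either used by $P_i$ or ordinary and outside $E_i$, and every ordinary color lies in $(1-\nu)k+O(\zeta\sigma)$ sets $E_i$.
\item[(iii)] For every ordinary item, its degree in $\bigcup P_i$ and its number of special edges in $G(k)$ differ by $O(\zeta\sigma)$.
\item[(iv)] Call an ordinary item \emph{blocked} at $i$ if it lies in $E_i$ or in an edge of $P_i$. Each is blocked at $O(\zeta(k+\sigma))$ indices in all, and at $O(k_j/\Lambda_1)$ indices of $I_j$ for $j\ge2$.
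\end{description}
These objects depend only on $S$, the special edges, and independent random choices.
\end{lemma}

\begin{lemma}\label{lem:start}
From $G(t_0)$ and $S$ one can choose a graph $K_1\subset G(t_0)$ of ordinary edges such that, for every ordinary item $x$, its degree in $K_1$ plus its number of special edges in $G(k_1)$ is $w_xk_1+O(\zeta\sigma)$.
\end{lemma}

We record what is still random when phase $j$ begins. In the dense case we expose all arrival times, all special edges, and the colors in $G(t_{j-1})$. The ordinary edges of $R_j$ then have independent uniform ordinary colors.

In the sparse case we expose the sizes of the repair pools, all special points, and all points up to time $t_{j-1}$. The ordinary points in a repair pool are then independent and uniform among the ordinary triples containing its owner. The other ordinary points of the layer still form independent Poisson processes.

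In phase $j$ we write
\[
h=k_j,\qquad r=k_{j+1},\qquad
\Theta=\begin{cases}\Lambda_1&j=1,\\ \Lambda&j\ge2,\end{cases}
\qquad\alpha=\Theta^{-3},\qquad\mu=\Theta^{-8}r .
\]
Thus $h\le\Theta r$, $r\ge\sigma\ge\eta L$ and $\mu\ge\sigma^{0.99}$. The phase starts with a graph $K_j$ of unused ordinary edges. Call it \emph{balanced} if
\begin{itemize}
\item ordinary vertices have degree $2h\pm\Theta^{-50}r$;
\item ordinary colors have degree at most $h+\Theta^{-50}r$, and at least $h-\Theta^{-50}r$ when colors are scarce.
\end{itemize}

\begin{lemma}\label{lem:forests}
If $K_j$ is balanced, then there are edge-disjoint forests $F_i$, $i\in I_j$, with $P_i\subset F_i\subset P_i\cup K_j$, and palettes for them, such that all holes of $F_i$ are ordinary and outside $E_i$. Their cubes $X_i$, of side $N_i$, satisfy the following.
\begin{description}
\item[(i)] $N_i\ge\alpha n/2$.
\item[(ii)] Every element is a hole of $o(r)$ of the forests.
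\item[(iii)] At most $n^3e^{-\mu/2}$ triples are \emph{heavy}, meaning that they lie in more than $10\mu$ of the cubes.
\item[(iv)] Every color has $O(\Theta^{-2}r+L)$ edges in $K_j\setminus\bigcup F_i$.
\item[(v)] In the dense case, for every $i$, every ordinary vertex $v$ has at least $1.8rN_i/n$ ordinary edges $vu\in R_j$ for which $u^+$ is a hole of $F_i$. The same holds for $u^-$.
\end{description}
\end{lemma}

\begin{lemma}\label{lem:complete}
Given these forests, there are edge-disjoint rainbow Hamilton cycles $C_i\supset P_i$, $i\in I_j$, each made of edges of $F_i$ and ordinary edges of $R_j$. Every color occurs at most once in $\bigcup(F_i\setminus C_i)$. If colors are scarce, then $C_i$ uses exactly the palette of $F_i$.
\end{lemma}

Form $K_{j+1}$ from $K_j$ by adding the ordinary edges of $R_j$ and removing the edges of these cycles.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.}
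Since $k_1+\dots+k_J=k$, it remains to check that every $K_j$ is balanced. For $j=1$, Lemmas \ref{lem:rare} and \ref{lem:start} give errors $O(\zeta(k+\sigma))=o(\Lambda_1^{-50}k_2)$, as required.

Let $j\ge2$ and $u=k_1+\dots+k_j$, so that $0\le k-u\le k_j$. We compute up to errors $O(\Lambda^{-100}k_j)$. By \eqref{eq:multi}, these absorb $\zeta k_j$, $L$ and $\sqrt{(k-k_1)L}$. Let $x$ be an ordinary item with $y$ special edges in $G(k)$. By Lemmas \ref{lem:basic}(ii), \ref{lem:rare} and \ref{lem:start}, it has $w_xu-y$ ordinary edges in $K_1\cup R_1\cup\dots\cup R_{j-1}$. By Lemma \ref{lem:skeleton}(iii) and (iv), the $u-k_j$ cycles built so far contain $y$ special edges at $x$.

If $x$ is a vertex, these cycles use $2(u-k_j)-y$ ordinary edges at $x$, which leaves $2k_j$. If $x$ is a color and colors are scarce, they use $(u-k_j)-(1-\nu)k-y$, which leaves $k_j+(1-\nu)(k-u)=k_j+O(\zeta k_j)$. If colors are plentiful, Lemmas \ref{lem:forests}(iv) and \ref{lem:complete} for phase $j-1$ bound the degree of a color in $K_j$ by $\nu k_j+O(\Lambda^{-2}k_j)\le k_j$. So $K_j$ is balanced. \hfill$\Box$

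\section{Proofs of intermediate lemmas}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:basic}}

Parts (ii) and (iii) follow from binomial tail bounds and union bounds.

For (i), suppose first that $k\le(1-\e)n/2$. Fix a set $V_0$ of $\lceil n^{1/4}\rceil$ vertices, and consider $G(k+3\sigma)$. The numbers of neighbors that the vertices of $V_0$ have outside $V_0$ are independent binomial variables, with mean at most $2k+6\sigma$ and success probability bounded away from $1$. If $\eta$ is small, each is below $2k$ with probability at least $n^{-1/10}$. If $k>n^{2/3}$, the same holds with $2k-|V_0|$ in place of $2k$. If $k\le n^{2/3}$, then \wvhp\ half of $V_0$ has no neighbor in $V_0$. Either way, \wvhp\ some vertex has degree below $2k$.

Now let $k>(1-\e)n/2$, so that we are in part (a). The second condition in \eqref{eq:nec} can be written as
\begin{equation}\label{eq:def}
\sum_c\max\{k-e_c,0\}\le(\kappa-n)k .
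\end{equation}
At time $\min\{k+3\sigma,\frac{n-1}2\}$, each color has $e_c\le k-\sqrt n$ with probability at least $n^{-\e/4}$, if $\eta$ is small. The variables $e_c$ are negatively associated, so \wvhp\ at least $n^{1-\e/2}$ colors have this property. Then the left side of \eqref{eq:def} is at least $n^{3/2-\e/2}$, which exceeds the right side. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:rare}}

Take $1\le t\le L^{0.1}$ items, none of them the short color. We claim that they are all exceptional with probability at most $\exp(-tL^{0.9})$, even given the presence of $O(t)$ specified edges or points.

Indeed, $J=O(\log L)$ in the sparse case, so some $t'=\Omega(t/\log L)$ of them must be of the same kind and exceptional for the same reason: high degree, low degree, or a small pool of a given type and phase. The number of edges of $G(a)$ meeting these $t'$ items, or the total size of their pools, is a binomial or Poisson variable of mean $O(t'(k+\sigma))$. It must deviate by $\Omega(t'\sigma L^{-0.01})$. Since $\sigma^2/(k+\sigma)=\Omega(L)$, Chernoff's bound gives $\exp(-\Omega(t'L^{0.98}))$. The claim follows on summing over the subsets and reasons.

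Take $t=\lfloor L^{0.1}/30\rfloor$. The $t$-th factorial moment gives $|S|\le\beta n$ \wvhp. Suppose that $x$ gains more than $L^{0.1}$ edges of the stated kind in an interval of length at most $\beta^{-2}$. By Lemma \ref{lem:basic}(iii), they contain $t$ distinct exceptional items besides $x$ and the short color. The expected number of such configurations is at most $O(\beta^{-2})^t\exp(-tL^{0.9})=n^{-\omega(1)}$. Splitting longer intervals into such pieces finishes the proof. \hfill$\Box$

\medskip
We note two more consequences of the claim in the sparse case, where degrees up to time $k+C\sigma$ are $L^{O(1)}$. Measure distance in the $3$-uniform hypergraph on items given by $G(k+C\sigma)$. Counting paths of length at most two in the same way, \wvhp\ every item is within distance two of at most $L^{0.1}$ exceptional items.

Also, the expected number of special points up to that time which are loops or share their pair with another point is at most $L^{O(1)}\exp(-L^{0.9})$. So outside a negligible event every such special point is an edge, and we may apply Lemma \ref{lem:skeleton} to the special points.

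\subsection{Proof of Lemma \ref{lem:skeleton}}

In the dense case put $t^*=k$. In the sparse case define $t^*$ by $\pr[\Po(2t^*)<2k]=n^{-0.99}$. Then $k<t^*\le k+C\sigma$, and by the second moment method $G(t^*)$ has a vertex of degree below $2k$ with probability $1-n^{-\Omega(1)}$. So $\tau>t^*$ in both cases.

Let $\tau'$ be the first time from $t^*$ on at which every exceptional vertex has degree at least $2k$, and \eqref{eq:def} holds with the sum restricted to exceptional colors. The latter condition is automatic after merging. Thus $\tau'\le\tau$, and $\tau'$ is determined by the special edges. Also $\tau'\le k+C\sigma$. This is trivial if $k+C\sigma\ge\frac{n-1}2$, and otherwise every item $x$ but the short color has degree at least $w_xk$ by then.

Let $d_c$ be the minimum of $k$ and the degree of an exceptional color $c$ in $G(\tau')$. Lay out consecutive intervals of lengths $k-d_c$ cyclically around $[k]$, one for each exceptional color. Let $A_c$ be the complement of the interval of $c$. Each index then misses the same number of sets $A_c$, up to one, and this number is at most $\kappa-n$.

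\subsubsection{The forests in the sparse case}

Call the exceptional vertices \emph{needy}, with quota $2k$. If $\kappa-n<2\beta n$, call the exceptional colors needy as well, with quota $k$. A needy item is \emph{tight} if its degree in $G(t^*)$ is less than its quota plus $L^{0.3}$.

For integers $1\le y\le z$, Stirling's formula gives
\[
\log\pr[\Po(z)\le y]=-\big(z-y+y\log(y/z)\big)+O(\log (2z)).
\]
The main term is homogeneous in $(y,z)$. In our range it changes by $o(L)$ when $y$ changes by $O(L^{0.3})$. Hence a vertex has degree low enough to be tight with probability at most $n^{-0.98}$. When colors are needy we have $\nu=1-O(\beta)$, and the corresponding bound for a color is $n^{-0.49}$. For a bounded number of items these bounds multiply, up to a factor $n^{o(1)}$, even given a bounded number of edges.

A first moment calculation now shows that with probability $1-n^{-\Omega(1)}$:
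\begin{itemize}
\item no two edges at a tight item share a second item;
\item no tight vertex is within distance four of another tight item;
\item no three tight items are pairwise within distance four;
\item no connected set of at most $20$ edges has two independent cycles in its incidence graph with the items.
\end{itemize}

For each tight vertex take $2k$ of its edges in $G(\tau')$, and give two to each index. For each tight color $c$ take $d_c$ of its edges, and give one to each index of $A_c$. By the first three properties, each index receives a rainbow union of disjoint paths of length at most two.

Let $z$ be needy but not tight. Call an edge at $z$ \emph{free} if its other two items are ordinary and lie in no other special edge. At most $L^{0.1}$ exceptional items are within distance two of $z$, so by the fourth property only $O(L^{0.1})$ edges at $z$ are not free. Hence $z$ has at least its quota of free edges in $G(t^*)$. Use them to bring its degree at every index up to two if $z$ is a vertex, or up to one if $z$ is a color. This creates no cycle and repeats no color. Orient the paths to obtain $P_i$.

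Property (iii) holds because both quantities are $O(L^{0.1})$.

\subsubsection{The forests in the dense case}

Start a graph $G^*$ with all special edges of $G(k-C\sigma)$, and all edges of $G(\tau')$ with at least two exceptional items. At time $k-C\sigma$ every item $x$ has degree at most $w_xk-\sigma$, so by Lemma \ref{lem:rare} no exceptional item exceeds $w_xk$ so far. Add further edges of $G(\tau')$ until every exceptional vertex has degree $2k$ and every exceptional color $c$ has degree $d_c$. Apart from the short color, $d_c=\nu k+O(\sigma)$.

We will partition $G^*$ into the $P_i$, so that (iii) follows from Lemma \ref{lem:rare}. If there is a short color, temporarily pad it to $k$ edges with dummy edges on new vertices, and reset its $A_c$ to $[k]$.

Divide $[k]$ into \emph{groups}, the residue classes modulo $\lfloor k/L^{10}\rfloor$. An exceptional vertex has two \emph{slots} at each index, and an exceptional color $c$ has one at each index of $A_c$. Each has between $L^{10}/5$ and $3L^{10}$ slots in each group. By Lemma \ref{lem:rare}, any item lies in at most $kL^{-100}$ edges of $G^*$ which contain an exceptional item other than itself.

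Send each edge with two or more exceptional items to a uniformly random group. Then \wvhp\ every item has fewer than $L$ of these in each group. Next, independently for each exceptional item, distribute its remaining edges uniformly at random so that it has as many edges as slots in every group. Any $t$ given edges all land in a given group with probability $O(L^{10}/k)^t$.

Say that two edges \emph{clash} if they are in the same group and share an ordinary item. Union bounds show that \wvhp, in every group:
\begin{itemize}
\item every ordinary item has fewer than $L$ edges;
\item for every exceptional $z$, there are no $L$ disjoint clashing pairs each including an edge at $z$.
\end{itemize}
For the second statement, there are $O(k^2L^{-100})$ candidate pairs, so the probability is at most $O(L^{-80})^L$. By taking a maximal family of disjoint pairs, we see that only $O(L^2)$ edges at $z$ in any group are in a clash.

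Call an edge \emph{awkward} if it is in a clash or has two or more exceptional items. Each awkward edge shares an item with $O(L^2)$ others in its group. So we can greedily give them indices from their groups, inside $A_c$ when the color $c$ is exceptional, so that those with a common item get different indices. Put the other edges in the remaining slots arbitrarily. Each of them has an endpoint meeting no other edge of its group, so it lies in no cycle. Discard the dummy edges and orient the paths to obtain $P_i$.

\subsubsection{The omitted colors}

Suppose that colors are scarce. Let $\omega_i$ be $\kappa-n$ minus the number of exceptional colors absent from $P_i$. In every case above, $0\le\omega_i\le2\omega_{i'}+1$ for all $i,i'$. Choose the sets $E_i$, with $|E_i|=\omega_i$, to minimize $\sum b_c^2$, where $b_c$ is the number of them containing $c$. The average of $b_c$ over ordinary colors is $(1-\nu)k+O(\zeta\sigma)$. This uses $d_c=\nu k+O(\sigma)$ in the dense case, and $\beta k=o(1)$ in the sparse case.

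Let $b=\max b_c$, and suppose that the minimum $b_{c'}$ is less than $b-\zeta\sigma$. By the choice of the $E_i$, a color in $E_i$ has count at most one more than any ordinary color not blocked at $i$. Each index blocks $o(n)$ colors. So all but $o(n)$ colors have $b_c\ge b-1$, and $\sum\omega_i\ge(1-o(1))nb$.

Since $k\ge b>\zeta\sigma$, the color $c'$ is blocked at only $o(k)$ indices. At every other index, $E_i$ consists of colors with $b_c\le b-2$. These other indices therefore contribute $o(nb)$ to $\sum\omega_i$, which contradicts $\omega_i\le2\omega_{i'}+1$. This proves (ii).

The first bound in (iv) follows from (ii) and Lemma \ref{lem:rare}. Choose $I_1,\ldots,I_J$ uniformly at random. Then for $j\ge2$ every item is blocked at $O(\zeta k_j+L)$ indices of $I_j$, which is $O(k_j/\Lambda_1)$ by \eqref{eq:multi}. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:start}}

In the sparse case take the ordinary edges of $G(k_1)$, and recall that $\zeta\ge L^{-0.01}$.

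In the dense case write the degree of $x$ in $G(a)$ as $w_x(a+\Delta_x)$, except that $\Delta_x=0$ for the short color. Then $\Delta_x=O(\sigma)$ for every item, and $\Delta_x=o(\sigma)$ for ordinary items. Let $R_0$ consist of the edges arriving in $(a,t_0]$, an interval of length $2\sigma$. Put in $K_1$ all ordinary edges of $G(a)$. Add each ordinary edge $\{x,y,z\}$ of $R_0$ independently with probability
\[
\frac12-\frac{\Delta_x+\Delta_y+\Delta_z}{2\sigma}.
\]
Let $T_x$ be the sum of $\Delta_y+\Delta_z$ over all edges $\{x,y,z\}$ of $R_0$ at $x$. By Lemmas \ref{lem:basic} and \ref{lem:rare} and Chernoff's bound, an ordinary item $x$ gains $w_x(\sigma-\Delta_x)-T_x/(2\sigma)+O(\zeta\sigma)$ edges in this way. So it suffices to show that $T_x=O(\sigma^{3/2}L)$.

Condition only on $R_0$, with its typical degrees and codegrees. The other pairs are independent, and each $\Delta_y$ has conditional mean $O(\sqrt{\sigma L})$. Up to a constant, $T_x$ is a sum of independent nonnegative contributions from these pairs. Each is $O(L)$, and their means sum to $O(\sigma k)$, so the variance is $O(L\sigma k)=O(\sigma^3)$. Bernstein's inequality gives the bound \wvhp. \hfill$\Box$

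\subsection{Proof of Lemma \ref{lem:forests}}

If $h\le\mu$, which happens only in the sparse case, take $F_i=P_i$ with any admissible palettes. Otherwise we use the following theorem of Molloy and Reed.

\begin{theorem}\label{thm:MR}
(See \cite{MR}.) A $3$-uniform hypergraph with maximum degree at most $\Delta$ and codegrees at most $B\le\sqrt\Delta$ has list chromatic index at most $\Delta\big(1+O((B/\Delta)^{1/3}\log^4\Delta)\big)$.
\end{theorem}

Orient $K_j$ so that in-degree and out-degree differ by at most one everywhere. Let $Q$ be a prime between $\Theta^{20}$ and $2\Theta^{20}$. Then $\Theta^{-50}r=o(h/Q^2)$, and every item is blocked at $o(h/Q^2)$ indices of $I_j$. Moreover $Q$ and all codegrees are at most $h^{0.01}$.

To exclude short cycles we use the labeling from Alon's work on linear arboricity (see \cite[Chapter 5]{AS}). Label the vertices independently and uniformly from $\mathbb Z_Q$. The \emph{class} of an arc is the label of its head minus the label of its tail. By the bounded differences inequality, an element of degree $d$ has $d/Q\pm h/Q^3$ arcs in a given class with probability at least $1-e^{-\sqrt h}$. Each such event shares labels with $h^{O(1)}$ others, so by the Local Lemma some labeling satisfies them all.

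Give each of the classes $1,\ldots,Q-3$ its own $\lfloor h/(Q-3)\rfloor$ indices from $I_j$. The list of an arc in one of these classes consists of the indices of its class at which none of its three items is blocked. Lists have size at least $(1+2/Q)h/Q$, while degrees within a class are at most $(1+O(Q^{-2}))h/Q$. By Theorem \ref{thm:MR}, we can assign all these arcs to indices from their lists so that each index receives a matching. The length of any cycle in such a matching is a multiple of $Q$.

Every element has $O(h/Q)$ unassigned arcs. So every ordinary tail or head is missed by $O(h/Q)$ of the matchings, and the same holds for ordinary colors if they are scarce. Consequently only $O(\Theta^{-10}h)=o(\mu)$ indices receive fewer than $(1-\Theta^{-10})n$ arcs. Call these \emph{poor}, and for them take $F_i=P_i$ with any admissible palette.

For each other index, independently, start from $P_i$ and the matching, and do the following.
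\begin{enumerate}
\item Extend the set of colors used to a palette, by adding a uniformly random set of unused ordinary colors outside $E_i$. If colors are scarce there is only one choice.
\item Delete a uniformly random arc from each cycle.
\item Delete each arc of the matching independently with probability $\alpha$.
\end{enumerate}
The result is $F_i$, and \wvhp\ $N_i=(1+o(1))\alpha n$. This gives (i).

If colors are plentiful, at least $n/(2\Lambda)$ are available in the first operation, so a given one is added with probability at most $2\Lambda\Theta^{-10}\le2\alpha^3$. The second operation deletes a given arc with probability at most $1/Q$. Hence the number of forests in which a given element is a hole is dominated by $o(\mu)+\Bin(h,2\alpha)$. The binomial has mean at most $2\Theta^{-2}r$, and exceeds $r/\sqrt{\log\Theta}$ with probability at most $\exp(-r\sqrt{\log\Theta})=n^{-\omega(1)}$. This gives (ii). The same binomial bounds the number of deleted arcs of a color, which gives (iv).

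Fix a triple. Only $o(\mu)$ matchings have an arc containing two of its elements. Set these aside, along with the $o(\mu)$ indices set aside for each of its elements in the last paragraph. At any other index it lies in the cube with probability at most $\alpha^3+2\alpha^3+3/Q\le4\alpha^3$. Since $4\alpha^3h\le4\mu$, it is heavy with probability at most $e^{-\mu}$. Markov's inequality gives (iii).

For (v), condition only on $G(t_0)$, the special edges and the $P_i$. The remaining pairs are independent. Each lies in $R_j$ with probability $O(\Lambda_1r/n)$, since by \eqref{eq:multi} a pair arrives after $t_0$ with probability $\Omega(1/\Lambda_1)$. The edges of $P_i$ cover $O(\beta n)$ vertices. So, using Lemmas \ref{lem:basic} and \ref{lem:rare}, every ordinary $v$ has $(2-o(1))r$ ordinary edges $vu\in R_j$ with $u$ not covered by $P_i$. If $i$ is poor, all these $u^+$ are holes. Otherwise each is a hole already or becomes one independently with probability $\alpha$ in the third operation. Heads behave in the same way, and Chernoff's bound gives (v). \hfill$\Box$

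\subsection{Proof of Lemma \ref{lem:complete}: the dense case}

We combine a theorem of Ferber, Nenadov, Noever, Peter and \v{S}kori\'c with one of Frankston, Kahn, Narayanan and Park.

\begin{theorem}\label{thm:FNNPS}
(See \cite{FNNPS}, Theorem 3.2.) Let $p\gg\log^8N/N$. A digraph on $N$ vertices is Hamiltonian if
\begin{itemize}
\item all in-degrees and out-degrees are at least $0.7Np$;
\item every set $A$ with $|A|\le\log^2N/p$ spans at most $|A|\log^{2.1}N$ arcs;
\item for disjoint $A,B$ of sizes at least $\log^{1.1}N/p$, at most $1.05|A||B|p$ arcs go from $A$ to $B$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:FKNP}
(See \cite{FKNP}.) There is an absolute constant $K$ with the following property. Let $N\geq2$, and suppose that a random $N$-element subset of a finite ground set contains any $t$ given elements with probability at most $q^t$, for all $t$. Then the binomial random subset of density $\min\{1,Kq\log N\}$ contains a set from its support with probability at least $1/2$.
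\end{theorem}

Fix $i$. Let $\Gamma$ be the digraph on the $N_i$ paths of $F_i$, with an arc from one path to another if an ordinary edge of $R_j$ joins the end of the first to the start of the second. The uncolored layer $R_j$ is distributed as $G_{n,p_0}$ with $p_0=2r/(n-1)$. Put $p=L^9/(\alpha n)$, and sample the edges of $R_j$ independently with probability $p/p_0$.

The sample is distributed as $G_{n,p}$. So \wvhp\ its vertex sets of size $x\le2L^2/p$ span $O(xL^2)$ edges, and disjoint sets of size at least $L^{1.1}/(2p)$ have density at most $1.05p$ between them. By Markov's inequality, \wvhp\ $R_j$ is such that this has conditional probability at least $3/4$. By Lemma \ref{lem:forests}(v), \wvhp\ the sampled part of $\Gamma$ has in-degrees and out-degrees at least $0.8N_ip$. So by Theorem \ref{thm:FNNPS} it is Hamiltonian with probability at least $1/2$.

Condition the sample on this event and choose a Hamilton cycle in it. Match its edges with the color holes of $F_i$ uniformly at random. This is a random set of $N_i$ pairs (edge, color) which would complete $F_i$. It satisfies the hypothesis of Theorem \ref{thm:FKNP} with
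\[
q=\frac{2ep}{p_0N_i}=O\Big(\frac{L^9\Theta^6}{rn}\Big).
\]

There are no heavy triples, since $\mu\gg L$. So a pair (edge, color) is relevant to at most $20\mu$ indices. Expose the colors of $R_j$, and give each ordinary edge a uniform label $b\in[\lceil20\mu\rceil]$. Hand the edge to the $b$-th index for which it is relevant with its color, if there is one. Index $i$ receives each of its pairs with the same probability $\pi\ge1/(100\mu n)\ge L^{10}q$. Different edges are independent, and each is received in at most one color.

If instead all pairs were received independently with probability $\pi$, then $\lceil L^2\rceil$ independent applications of Theorem \ref{thm:FKNP} would complete $F_i$ \wvhp. We pass from that model to the true one an edge at a time, following McDiarmid \cite{McD}. Fix the outcomes at all other edges. If they do not already give a completion, then some number $x$ of colors at this edge would each give one, because a completion uses an edge at most once. The probability of success changes from $1-(1-\pi)^x$ to $x\pi$, which is no smaller.

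Hence \wvhp\ every $F_i$ is completed by the edges handed to it. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:complete}: the sparse case}

Here an index may receive far fewer than $L$ points per hole, so Theorem \ref{thm:FKNP} does not help. We keep a large family of partial completions with a common set of holes, and shrink that set in rounds, using Lemma \ref{lem:key}. There are four steps.

\begin{description}
\item[Step 1.] Share out the first half of the layer.
\item[Step 2.] Describe one round.
\item[Step 3.] Use the first half of the layer for a few rounds, which make the holes very rare.
\item[Step 4.] Use the pools for the remaining rounds.
\end{description}

\subsubsection{Step 1}

Give each ordinary point in the first half of the layer a uniform label $b\in[\lceil10\mu\rceil]$. If its triple is not heavy, hand it to the $b$-th index whose cube contains it, if there is one. For each index, add independent \emph{fake} points at the same intensity on the heavy triples of its cube. Index $i$ then has a Poisson process on $X_i$ of constant intensity $\Omega(\Theta^8/n^2)$.

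Call a point \emph{invalid} if it is fake, a loop, or not the first point on its pair. The expected number of real invalid points is $L^{O(1)}$. By Lemma \ref{lem:forests}(iii), outside a negligible event each index has at most $\beta n$ invalid points.

Fix $i$, split its process into five independent equal parts, and let $N=\lfloor\alpha n/2\rfloor$. There are $\exp(O(\alpha n\log\Theta))$ subcubes of side $\lfloor N/2\rfloor$. By Chernoff's bound, \wvhp\ each holds $\Omega(n/\Theta)$ points of the first part, and hence a valid one. While $F_i$ has more than $N$ paths, take such a subcube of holes, with tails and heads from disjoint sets of paths, and add a valid point. We reach a forest $F^0$ whose cube $X$ has side $N$.

Let $D=\lfloor\Theta\rfloor$. The second part has on average $\Omega(\Theta^2N)$ points in $X$. Let $H$ consist of the first $DN$ of them, in random order. The last three parts serve the tails, heads and colors of $X$, respectively. Each element lies in a Poisson number of points of its part, with mean $\Omega(\Theta^2)$, and we call the first $D$ its \emph{early proposals}. Any shortfall is filled with further fake points.

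Thus $H$ is as in Section \ref{sec:triples}, and we may assume that it is typical. The early proposals are independent of $H$ and of each other, and each is uniform among the triples of $X$ containing its owner. Let $Y$ be the set of triples which carry an invalid point of $H$ or an invalid early proposal. Outside a negligible event, $|Y|\le e^{-D}N$.

\subsubsection{Step 2}

A \emph{state} $(F,U,W,Y')$ consists of a forest $F$, a set $U$ of $s\ge1$ elements of each kind, and two sets $W,Y'\subset X$. We call $s$ its \emph{size}. A \emph{solution} is a matching $M\subset X$ for which some $M'\subset W\setminus M$ satisfies the following:
\begin{itemize}
\item $M\cup M'$ avoids $Y'$, and covers exactly those elements of $X$ which are neither in $U$ nor covered by $F$;
\item $F\cup M\cup M'$ is a forest.
\end{itemize}
In the states that we use, $U$ is the set of holes of this forest. The family $\cW$ of solutions is determined by the state, without reference to $H$. The \emph{count} of the state is the number of solutions contained in $H$.

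Suppose that the conclusion $\E_Zf_H(Z)\le\xi q$ of Lemma \ref{lem:key} holds for $\cW$, with $q=2s$, some $\ell$, and $\Phi$ the largest power of two not exceeding the count. Suppose also that each hole in $U$ has a fresh \emph{proposal}, a triple containing it whose other two elements are independent and uniform in $X$. Each proposal may be declared \emph{unavailable}, with probability $o(1)$.

\begin{lemma}\label{lem:round}
There is an absolute constant $s_1\ge1$ such that the following holds with $s_0=8(4s_1+2)$ and $\xi=1/(200s_0)$. One can choose a set $\Pi$ of available proposals, and a new hole set $U'$ of size $1\le s'\le3s$, so that
\begin{description}
\item[(i)] the count of $(F\cup\Pi,U',W,Y')$ is at least $D^{-4\ell}$ times the old count;
\item[(ii)] $\E s'\le s/20+s_1$.
\end{description}
Moreover, if $s\le s_0$, then with probability $\Omega(1)$ all proposals are available and form a rainbow Hamilton cycle together with $F$ and some triples of $(H\cup W)\setminus Y'$.
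\end{lemma}

\begin{proof}
The proposals can be generated as follows. Take $Z$ uniform in $X^{2s}$. Hand its $2s$ tails to the $2s$ holes that are not tails by a uniformly random bijection, and do the same independently for heads and colors.

Choose $Z'$ attaining $f_H(Z)$; some choice exists because the empty matching fits. For each of the at least $\Phi D^{-3\ell}$ solutions $M$ with $Z'\subset M\subset H\cup Z'$, fix a corresponding $M'$. All this depends on $Z$ but not on the bijections. Call a position of $Z$ \emph{bad} if its triple is outside $Z'$ or is repeated in $Z$. The number $b$ of bad positions has mean at most $2\xi s+o(1)$. Let $v$ be the number of unavailable proposals.

From each forest $F\cup M\cup M'$ remove $Z'$, and add all available proposals that take nothing from a bad position. There are at least $3s-3b-v$ of these. The result is a matching with at least $n-3b-v$ arcs.

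We bound its cycles for fixed $Z$ and $M$, ignoring colors and availability. First reveal, one at a time, the tails handed to the head holes. Each has more than $s$ choices, and at most one good position closes a cycle. Then reveal the other tails, and finally reveal the heads one at a time. Again at most one good position closes a cycle at each step. So the expected number of cycles is at most $2+\log(2s)$.

Let $\bar c$ be the average number of cycles over all $M$. At least half of the $M$ give at most $2\bar c$ cycles. For each of these, delete one proposal from every cycle. At least a $2^{-3s}$ fraction of them are left with the same set $\Pi$ of proposals, and so with the same holes $U'$. Their sets $M\setminus Z'$ give (i). Also $s'\le3b+v+2\bar c$, which gives (ii).

Finally let $s\le s_0$. With probability at least $1/2$ no position is bad. Then removing $Z'$ from any one of the forests leaves $3s$ paths. Exactly $s$ have their free tail in $U$, and at least $s$ have neither free element in $U$. Arrange the paths cyclically so that each of the former is followed by one of the latter. Now $s$ links use a tail from $U$, another $s$ use a head from $U$, and the last $s$ can be given to the color holes. The bijections produce these links with probability at least $(2s)!^{-2}$, while $v>0$ has probability $o(1)$.
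\end{proof}

We will check that, outside a negligible event, Lemma \ref{lem:key} holds simultaneously for every state that can arise and every relevant power of two $\Phi$. Formally, we abandon the construction if its conclusion fails for the current state. This is decided before the new proposals are seen.

\subsubsection{Step 3}

By Lemma \ref{lem:flat}(i) and the pigeonhole principle, some state $(F^0,U,\emptyset,\emptyset)$ of size $\lceil\theta N\rceil$ has count at least $\Psi\exp(-O(ND^{-1/10}))$.

Perform $T=\lceil D^{1/20}\rceil$ rounds. In round $t$ each hole uses its $t$-th early proposal, all proposals are available, and $\ell$ is a multiple of $2s$ between $ND^{-1/10}$ and $2ND^{-1/10}$. We keep $F=F^0$. Instead of adding $\Pi$ to $F$, we enlarge $W$ to the set $W_t$ of the first $t$ early proposals of all elements, which contains $\Pi$. If a round would increase the size, we keep the old $U$.

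Each $W_t$ is independent of $H$. There are $\exp(O(\theta N\log D))$ choices of $t$, $U$ and $\Phi$, and $\theta N\log D=o(\ell)$. So the union bound for Lemma \ref{lem:key} succeeds. These rounds reduce the count by a factor of at most $\exp(O(ND^{-1/20}\log D))$.

Put $\lambda=e^{-T}$, which is $L^{-\omega(1)}$. The expected final size is at most $20^{-T}N+2s_1$. So outside a negligible event the size is at most $\lambda N$.

Now remove the invalid triples. At least a $2^{-|Y|}$ fraction of the solutions in $H$ have the same set $(M\cup M')\cap Y$. Deleting this set gives a state $(F^0,U,W_T,Y)$ of size at most $2\lambda N$, whose count is at least $\Psi\exp(-O(ND^{-1/20}\log D))$.

\subsubsection{Step 4}

An element could remain a hole for many rounds and run out of proposals. We prevent this by exchanging all holes for new ones before each round. The indices are treated one after another. Initially no element is \emph{touched}, and a touched element stays touched until the phase ends.

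To \emph{repair} a hole $x$, draw the next ordinary point $(u^+,v^-,c)$ from its repair pool, and mark arcs of $F$ as follows.
\begin{itemize}
\item If $x\ne u^+$, mark both arcs at $u$. If $x\ne v^-$, mark both arcs at $v$.
\item If $x\ne c$, mark the arc of color $c$. If colors are plentiful and $c$ is outside the palette, mark a uniformly random arc instead; on acceptance, $c$ replaces its color in the palette.
\end{itemize}
Accept the point if the arcs to be marked all exist in $F$, are distinct, belong to $F^0$, and consist of ordinary untouched elements. Otherwise draw again. On acceptance, add the point to $F$, delete the marked arcs, and touch their elements.

The new arc has an endpoint that meets no other arc, and the deleted arcs are disjoint from the elements of $X$. So no cycle is created and every solution remains a solution. No arc of $P_i$ is deleted, and each color is on at most one deleted arc in the whole phase.

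A \emph{late round} first repairs all $3s$ current holes. The size becomes at most $8s$, and every hole is now a newly touched element. Its proposal pool has therefore not been examined. That pool has a Poisson number of points whose other two elements are in $X$, with mean $\Omega(\alpha^2r)\to\infty$. Use a random one as the proposal, or an unavailable fake one if there is none. Apply Lemma \ref{lem:round} with $\ell$ between $N/L^5$ and $2N/L^5$. Stop if it gives a Hamilton cycle, and otherwise add $\Pi$ to $F$.

We allow each index $L^3$ late rounds, and give up if the sum of its sizes exceeds $\lambda^{1/2}N$. It remains to check four things.

\medskip
\noindent\emph{Lemma \ref{lem:key} applies.} The sets $F\triangle F^0$, $U$ and $Y$ have size $O(\lambda^{1/2}N)$. Given $W_T$, there are therefore $\exp(O(\lambda^{1/2}NL))=e^{o(\ell)}$ possible states, and the union bound succeeds. The late rounds reduce the count by a factor of at most $\exp(O(NL^{-2}\log D))$. So throughout Steps 3 and 4 it stays above $2\Psi\exp(-ND^{-1/50})$.

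\medskip
\noindent\emph{The repair pools suffice.} At most $\lambda^{1/2}nL^{O(1)}$ elements are touched in the phase. The forest $F^0$ has $n-N$ arcs, of which $O(\beta n)$ are special. If colors are scarce, only $O(\zeta n)$ lie outside the palette. Hence each draw is rejected with conditional probability $O(\alpha)$.

A repaired element stays covered. So an element is repaired at most once for each cube containing it, and at most once more after being touched. By Lemma \ref{lem:forests}(ii) this is $o(r)$ times. Its pool has $\Omega(r)$ ordinary points, by the definition of $S$ and Lemma \ref{lem:rare}. To exhaust the pool, at least half of them must be rejected. This has probability $O(\alpha)^{\Omega(r)}=n^{-\omega(1)}$, since $r\ge\eta L$.

\medskip
\noindent\emph{The rounds succeed.} Regard the size as zero once we have stopped. A late round takes size $s$ to expected size at most $s/2+s_1$. So the expected sum of the sizes is $O(\lambda N+L^3)$, and it exceeds $\lambda^{1/2}N$ with negligible probability.

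From any state, after $\lceil2L\rceil$ rounds the size is at most $4s_1+2$ with probability at least $1/2$. If we have not stopped, the next round then finds a Hamilton cycle with probability $\Omega(1)$. So all $L^3$ rounds are used up with probability at most $e^{-\Omega(L^2)}$.

\medskip
\noindent\emph{The points used are distinct edges.} The points used from the first half of the layer are valid, and each was handed to only one index. We examine at most $\lambda^{1/2}nL^{O(1)}$ pool points, and use each at most once. Given the past, an examined point is a loop or falls on the pair of an exposed point with probability $L^{O(1)}/n$. At the end, the expected number of unexposed points of the layer on any given pair is $L^{O(1)}/n$. So outside an event of probability $\lambda^{1/2}L^{O(1)}$, every examined pool point is the only point on its pair up to time $t_j$.

\medskip
There are $L^{O(1)}$ indices, so all these failures together are negligible. The resulting cycles have the properties stated in Lemma \ref{lem:complete}. \hfill$\Box$

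\section{Concluding remarks}\label{sec:conclusion}

The restrictions on $m$ and $\kappa$ in Theorem \ref{thm:main} were used only in Lemma \ref{lem:basic}(i). That lemma leaves an ordinary vertex with $\Omega(\sqrt{k\log n}+\log n)$ edges that need not be used. When there are many colors and the graph is nearly complete, this surplus disappears. We know of no obstruction in that range, but our argument does not reach it.

\begin{question}
Does Theorem \ref{thm:main}(a) hold for every $\kappa\ge n$?
\end{question}

For odd $n$ and $\kappa=2n$, a positive answer would decompose a randomly colored $K_n$ into rainbow Hamilton cycles with no edge left over. This seems to require an absorbing structure for the edges that our last phase discards.

It would also be interesting to find the cycles efficiently. Lemma \ref{lem:key} works with exponentially large families of matchings, and it does not give a polynomial time algorithm even for a single cycle.

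\end{document}
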